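# Mapping class group fixed points of minimal rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bronstein, Le Fils and Maret classified the irreducible representations $\pi_1S_{g,n}\to \mathrm{PU}(2,1)$ that are fixed by the pure mapping class group. We extend their theorem to every rank. An irreducible fixed point in $\mathrm{PU}(m,1)$, $m\ge2$, with non-trivial peripheral monodromies satisfies $m\ge 3g-2+n$, and we determine all cases of equality. We prove the corresponding theorem for $\mathrm{GL}_r(\mathbb C)$, with no further hypothesis if $g\ge1$ or $r$ is prime. We also characterise the Gassner representation of the pure braid group by its dimension.

## 1. Introduction

Let $S=S_{g,n}$ be a surface of genus $g$ with punctures $p_1,\dots,p_n$, where $2g-2+n>0$. Fix a base point $p_0$, and call $p_0,\dots,p_n$ the *marked points*. Put
$$\pi=\pi_1(S,p_0),\qquad \Sigma=S\setminus\{p_0\},\qquad \Gamma=\mathrm{PMod}(\Sigma),\qquad d=3g-2+n .$$
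Point pushing identifies $\pi$ with a normal subgroup of $\Gamma$.

A representation of $\pi$ is a *fixed point* if $\mathrm{PMod}(S)$ fixes its conjugacy class. It is *irreducible* if it preserves no proper non-zero subspace. It is *corked* if no peripheral loop acts as a scalar. The restriction to $\pi$ of any representation of $\Gamma$ is a fixed point.

### Previous results

In rank two, all finite orbits are known [LT, BGMW, LLL, BM]. In rank three, Bronstein, Le Fils and Maret [BLM, Theorem A] proved that the corked irreducible fixed points in $\mathrm{PU}(2,1)$ are the irreducible representations of $S_{0,3}$, the Gassner fixed points of $S_{0,4}$, and the Burau fixed points of $S_{1,1}$. As they explain, the case $S_{1,1}$ also follows from Formanek's work [Fo] and was obtained independently by Falbel, Garden and Guilloux.

In arbitrary rank, Landesman and Litt [LL] proved that a representation of rank less than $\sqrt{g+1}$ with finite orbit has finite image. Kasahara [Ka] improved this slightly for fixed points. Linear representations of mapping class groups of genus $g\ge4$ with at most one boundary component are classified up to dimension $3g-3$ in [KSZZ], and up to $4g-4$ in [Br]. These results give no bound on the number of punctures and no classification in low genus.

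### The examples

**Gassner representations.** Let $g=0$, and let $z_0,\dots,z_n\in\mathbb C^*\setminus\{1\}$ have product $1$. They define a rank one local system $L$ on $\Sigma$. The projective action of $\Gamma$ on the $(n-1)$-dimensional space $H^1(\Sigma;L)$ is the reduced Gassner representation. We use two classical facts [DM, DR].

* Its restriction to $\pi$ is irreducible. The standard generators lift to pseudo-reflections $C_j$ (that is, $C_j-1$ has rank one) with $\det C_j=(z_0z_j)^{-1}$ and $C_1\cdots C_n=z_0^{-1}$.
* If $z_j=e^{2\pi i\mu_j}$ with $0<\mu_j<1$, it preserves a Hermitian form of signature $(\sum\mu_j-1,\ n-\sum\mu_j)$.

**Burau representations.** Let $X$ be a tree with adjacency matrix $M$, and let $s\in\mathbb C^*$. Put $t=s^2$ and $G=(s+s^{-1})I-M$. The Artin group of $X$ acts on $\mathbb C^X$ by
$$\sigma_ie_j=e_j-s\,G_{ij}\,e_i. \tag{1}$$
This action is irreducible exactly when $\det G\neq0$. If $|s|=1$, it preserves the Hermitian form $G$.

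For $(g,n)=(1,1)$ and $(1,2)$, the group $\Gamma$ is the Artin group of type $A_3$, respectively $D_4$, modulo its centre. For $(g,n)=(2,0)$, it is the Artin group of type $A_5$ modulo its centre and the relation $\iota^2=1$, where $\iota=(\sigma_1\sigma_2\sigma_3\sigma_4)^5$. See [LP, Ma]. In (1), $\iota$ acts by $t^5$ on $\langle e_1,\dots,e_4\rangle$ and trivially on the quotient.

So in these three cases (1) defines a projective representation of $\Gamma$, provided that $\det G\ne0$ and, in type $A_5$, that $t^5=-1$. We call these the Burau representations of $\Gamma$.

### New results

**Theorem A.** *Let $m\ge2$. If $\rho:\pi\to\mathrm{PU}(m,1)$ is a corked irreducible fixed point, then*
$$m\ \ge\ 3g-2+n .$$
*Up to conjugacy, the corked irreducible fixed points with $m=3g-2+n$ are exactly the restrictions to $\pi$ of the following representations.*

| $(g,n)$ | $m$ | representation | parameters |
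|---|---|---|---|
| $(0,m+2)$ | any | Gassner | $z_j=e^{2\pi i\mu_j}$, $0<\mu_j<1$, $\sum_{j=0}^n\mu_j\in\{2,n-1\}$ |
| $(1,1)$ | $2$ | Burau $A_3$ | $s=e^{i\theta}$, $0<4\cos^2\theta<2$ |
| $(1,2)$ | $3$ | Burau $D_4$ | $s=e^{i\theta}$, $0<4\cos^2\theta<3$ |
| $(2,0)$ | $4$ | Burau $A_5$ | $t=e^{\pm3\pi i/5}$ |

Every surface other than $S_{0,3}$ has $d\ge2$, so the case $m=2$ is [BLM, Theorem A]. Representations that are not corked reduce to corked ones by filling in punctures. The last two rows contain the Fibonacci representations studied in [DeM].

In genus zero, consider the following condition.

**(N)** For every puncture, the normal closure in $\pi$ of a loop around it acts irreducibly.

By Clifford's theorem, (N) holds for corked representations that are primitive and tensor-indecomposable, for example Zariski dense ones.

**Theorem B.** *Let $r\ge2$ and $(g,n)\neq(0,3)$. Let $\rho:\pi\to\mathrm{GL}_r(\mathbb C)$ be a corked irreducible fixed point. If $g=0$, assume that $r$ is prime or that (N) holds. Then*
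$$r\ \ge\ 3g-1+n .$$
*If equality holds, the projectivisation of $\rho$ is the restriction of a Gassner or Burau representation of $\Gamma$.*

In particular, the list of [BLM] remains complete in $\mathrm{GL}_3(\mathbb C)$, with complex parameters. Some hypothesis is needed in genus zero: the tensor product of two rank two representations supported on disjoint triples of punctures has $(n,r)=(6,4)$.

The third theorem is an analogue, for pure braid groups, of Formanek's characterisation of the Burau representation [Fo].

**Theorem C.** *Let $n\ge4$. Consider an irreducible representation of the pure braid group $P_n$, of dimension $r\ge2$, in which every normal subgroup acts irreducibly or by scalars. Suppose that the induced projective representation of $P_n/Z(P_n)=\mathrm{PMod}(S_{0,n+1})$ does not factor through forgetting a puncture. Then $r\ge n-1$. If $r=n-1$, it is a reduced Gassner representation twisted by a character.*

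We do not classify reducible fixed points, or those of rank above the bound.

We use the following standard facts from [FM] freely: change of coordinates, the lantern relation, and the generation of pure braid groups by twists around pairs of points.

## 2. Chains of matrices

A *chain* of length $d$ in $\mathrm{End}(V)$ consists of elements $x_1,\dots,x_d,y_1,\dots,y_d$ such that the $x_k$ commute with one another and
$$[x_k,y_l]=0\quad(l<k),\qquad [x_k,y_k]\neq0 . \tag{2}$$
Here $[x,y]=xy-yx$. The inequality in the next lemma adapts the alternating form argument of Abért [Ab] and Kionke–Schesler [KS]. The classification rests on the case of equality.

**Lemma 1.** *For any chain, the elements $1,x_1,\dots,x_d$ are linearly independent, and $r=\dim V\ge d+1$. If $r=d+1$ and $d\ge2$, then:*

*(a) the minimal polynomial of $x_d$ has degree two;*

*(b) for each $k<d$ there is an eigenvalue $\chi$ of $x_d$ with $(x_d-\chi)[x_k,y_k]=0$;*

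*(c) if $x_{d-1}$ also has a quadratic minimal polynomial, then $(x_{d-1}-\lambda)(x_d-\chi)=0$ for some scalars $\lambda,\chi$.*

*Proof.* The pairs $(v,\phi)\in V\times V^*$ with $\phi([x_k,y_k]v)\ne0$ for all $k$ form a Zariski dense open set. Fix such a pair, and put
$$\beta(x,y)=\phi([x,y]v),\qquad I=\{z:\ zv=0,\ \phi z=0\}.$$
The radical of the alternating form $\beta$ contains $\mathbb C1\oplus I$, which has codimension $2r-2$. The matrix $(\beta(x_k,y_l))$ is triangular and invertible, and $\beta(x_k,x_l)=0$. So the $2d$ elements $x_k,y_k$ have an invertible Gram matrix. This gives the independence and the bound.

Suppose $r=d+1$. Then $1$ and the $x_k,y_k$ form a basis of $\mathrm{End}(V)/I$. Put $L_k=\langle 1,x_k,\dots,x_d\rangle+I$. If $z$ commutes with all the $x_l$ and with $y_1,\dots,y_{k-1}$, then pairing $z$ with these elements shows that $z\in L_k$. In particular,
$$x_dx_k\in L_k\quad\text{for all }k.$$
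Let $\mathcal R$ be the commutative algebra generated by the $x_k$. Then $I\cap\mathcal R$ is an ideal of $\mathcal R$, so $x_d(L_k\cap\mathcal R)\subset L_k$.

(a) We have $x_d^2v\in\langle v,x_dv\rangle$ for generic $v$, and $x_d$ is not scalar.

(b) Choose $\chi$ with $(x_d-\chi)x_k\in L_{k+1}$. By (a), there is $\chi'$ such that $(x_d-\chi')(x_d-\chi)$ is a scalar $\kappa$. Multiplying by $x_d-\chi'$ gives $\kappa x_k\in L_{k+1}$. So $\kappa=0$, and $\chi$ is an eigenvalue of $x_d$. Pairing with $y_k$ gives
$$\phi\big((x_d-\chi)[x_k,y_k]v\big)=0.$$
There are at most two possible values of $\chi$. One of them therefore works for a Zariski dense set of pairs $(v,\phi)$, which proves (b).

(c) The case $k=d-1$ gives scalars $\lambda,\kappa'$ with $(x_{d-1}-\lambda)(x_d-\chi)\equiv\kappa'$ modulo $I$. Multiplying by $x_d-\chi'$ shows that $\kappa'=0$. Now multiply by $x_{d-1}-\lambda'$, where $(x_{d-1}-\lambda')(x_{d-1}-\lambda)$ is scalar. That scalar must vanish, so $\lambda$ is an eigenvalue of $x_{d-1}$. Thus one of finitely many operators $(x_{d-1}-\lambda)(x_d-\chi)$ kills a Zariski dense set of vectors. ∎

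## 3. The main proposition

From now on $(g,n)\ne(0,3)$, so $d\ge2$. Let $R:\Gamma\to\mathrm{PGL}(V)$ be a homomorphism, with $r=\dim V\ge2$.

For a simple closed curve $\gamma\subset\Sigma$, let $\tau_\gamma\in\mathrm{GL}(V)$ be a lift of $R(T_\gamma)$. For $\alpha\in\pi$, let $\tilde\alpha$ be a lift of $R(\alpha)$. The symbol $\propto$ means equality up to a non-zero scalar. Consider three conditions.

* **(H)** $R|_\pi$ is irreducible and corked, and has non-abelian image. If $g=0$, it satisfies (N).
* **(U)** The matrices $\tau_\gamma$ and $\tau_\delta$ commute whenever $\gamma$ and $\delta$ are disjoint.
* **(U₀)** The matrices $\tau_\gamma$ and $\tilde\alpha$ commute whenever $\alpha$ is a simple loop disjoint from $\gamma$.

When $g\ge1$, we require (U) and (U₀) only for non-separating $\gamma$. A simple loop $\alpha$ equals $T_{\alpha^+}T_{\alpha^-}^{-1}$ in $\Gamma$, where $\alpha^\pm$ are its two push-offs. Hence (U) implies (U₀).

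**Proposition 2.** *Assume (H) and (U). Then $r\ge d+1$. If $r=d+1$, then $R$ is conjugate to a Gassner or Burau representation of $\Gamma$.*

We prove this in Sections 4 and 5. Lemmas 3 and 5 assume only (U₀), because we reuse them in Section 7.

## 4. Genus zero

Here $n\ge4$ and $d=n-2$. For an arc $a$ joining two marked points, $\tau_a$ denotes the lifted twist about the boundary of a neighbourhood of $a$.

A *star* at a marked point $p$ is a system of arcs from $p$ to all the other marked points, disjoint except at $p$. The twists of its arcs generate the point-pushing subgroup $F_p$, and any one of them may be omitted. The normal subgroup $F_{p_j}$ contains the loops in $\pi$ around $p_j$. By (H), every $F_p$ therefore acts irreducibly. Schur's lemma gives:

**(S)** A matrix that commutes with the twists of all but one of the arcs of a star is scalar.

A star at $p_0$ gives generators $c_1,\dots,c_n$ of $\pi$ with product $1$. We write $C_i=\tilde c_i$ and number the punctures accordingly. Let $\gamma_k$ and $\gamma_k'$ be the push-offs of $c_1\cdots c_k$, enclosing $p_0,\dots,p_k$ and $p_1,\dots,p_k$ respectively. Then
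$$\tau_{\gamma_k}\propto(C_1\cdots C_k)^{\pm1}\tau_{\gamma'_k}. \tag{3}$$
Under (U₀), $\tau_{\gamma_k}$ commutes with $C_1,\dots,C_k$, and $\tau_{\gamma_k'}$ commutes with $C_{k+1},\dots,C_n$.

**Lemma 3.** *Assume (H) and (U₀).*

*(a) If $\gamma$ has at least two marked points on each side, then $\tau_\gamma$ is not scalar.*

*(b) Let $a,a'$ be arcs that meet only at a common endpoint $p$. If $p=p_0$, or if (U) holds, then $[\tau_a,\tau_{a'}]\ne0$.*

*Proof.* (a) Suppose that $\tau_\gamma$ is scalar. Let $J$ be the set of punctures that $\gamma$ separates from $p_0$, and put $k=|J|$. Then $2\le k\le n-1$. For every star at $p_0$ whose first $k$ arcs end in $J$, the curve $\gamma_k'$ lies in the $\Gamma$-orbit of $\gamma$. By (3), the product $C_1\cdots C_k$ then commutes with $C_1,\dots,C_k$.

Write $(A,B,C)=(C_{k-1},C_k,C_{k+1})$. Conjugating $B$ and $C$ by $(BC)^{-1}$ gives the matrices of another such star, in which $B$ is replaced by $C^{-1}BC$. Comparing the two products, we find that
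$$A\ \text{ commutes with }\ u=B^{-1}C^{-1}BC. \tag{4}$$

Put $B'=ABA^{-1}$ and $h=AC$. Hurwitz moves turn $(A,B,C)$ into $(B',hAh^{-1},hCh^{-1})$. For this triple, (4) says that $B'$ commutes with $ACA^{-1}C^{-1}$. Therefore
$$u=AuA^{-1}=B'^{-1}(ACA^{-1})^{-1}B'(ACA^{-1})=B'^{-1}C^{-1}B'C .$$

The twist of the standard arc from $p_{k-1}$ to $p_k$, or its inverse, sends $c_k$ to $c_{k-1}c_kc_{k-1}^{-1}$ and fixes $c_{k+1}$. Group commutators do not depend on the choice of lifts, so this twist commutes with $u$. By (4), so does the twist of the arc from $p_{k-1}$ to $p_0$.

Complete these two arcs to a star at $p_{k-1}$, choosing the arcs to the punctures other than $p_k,p_{k+1}$ disjoint from $c_k$ and $c_{k+1}$. Their twists also commute with $u$. By (S), $u$ is scalar.

Two arcs from $p_0$ to two given punctures, disjoint except at $p_0$, are unique up to $\Gamma$. Hence $H_1=\langle C_1,\dots,C_k\rangle$ and $H_2=\langle C_{k+1},\dots,C_n\rangle$ commute modulo scalars. Their images are normal in $R(\pi)$, so both are irreducible by (N). A commutator of elements of $H_1$ commutes exactly with $H_2$, and so is scalar. The same holds with $H_1$ and $H_2$ exchanged. Thus $R(\pi)$ is abelian, contrary to (H).

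(b) Complete $a,a'$ by an arc $a''$ to a triangle containing no other marked point. Let $D$ be a disc neighbourhood of the triangle. By the lantern relation, the product of the three twists in a suitable order is proportional to $\tau_{\partial D}$, which commutes with $\tau_a$ and $\tau_{a'}$.

If $\tau_a$ and $\tau_{a'}$ commute, then $\tau_{a''}$ commutes with both. The remaining arcs of a star at $p$ can be chosen disjoint from $a''$. So $\tau_{a''}$ is scalar by (S), contrary to (a). ∎

*Proof of Proposition 2 for $g=0$.*

**Step 1: the bound.** Take any nested discs $D_1\subset\dots\subset D_{d+1}$, where $D_k$ contains $k+1$ marked points. Put $x_k=\tau_{\partial D_k}$ for $k\le d$.

Let $p$ be the marked point in $D_{k+1}\setminus D_k$. Choose a star at $p$ each of whose arcs either lies in $D_{k+1}$ or avoids $D_k$. By Lemma 3(a) and (S), the twist $y_k$ of some arc lying in $D_{k+1}$ does not commute with $x_k$. This gives a chain, so $r\ge d+1$.

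From now on assume $r=d+1$.

**Step 2: disjoint arcs.** We claim that for disjoint arcs $a,b$ there are scalars $\lambda,\mu$ with
$$(\tau_a-\lambda)(\tau_b-\mu)=0 . \tag{5}$$
Choose a fifth marked point $p$. Choose arcs $e,f$ from $p$ to endpoints of $a,b$ respectively, so that $a\cup e\cup f\cup b$ is an embedded path.

In Step 1, let $D_1$ and $D_2$ be neighbourhoods of $a$ and $a\cup e$, and let $D_d$ be the complement of a neighbourhood of $b$. By Lemma 3(b) we may take $y_1=\tau_e$. Lemma 1(b) gives an eigenvalue $\mu$ of $\tau_b$ with $(\tau_b-\mu)[\tau_a,\tau_e]=0$. Symmetrically, $(\tau_a-\lambda)[\tau_b,\tau_f]=0$ for some $\lambda$.

The singular matrix $Z=(\tau_a-\lambda)(\tau_b-\mu)$ therefore commutes with $\tau_e$ and $\tau_f$. By the lantern relation and (U), it commutes with the twists of the third sides of the triangles spanned by $a,e$ and by $b,f$. These four arcs extend to a star at $p$ whose other arcs avoid $a\cup b$. So $Z$ is scalar by (S), and hence zero.

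**Step 3: a common eigenvector.** Fix an arc $a$. Place the other marked points in convex position in a disc disjoint from $a$, and let $b$ range over the chords between them. Let $\lambda_b$ be a value of $\lambda$ in (5).

Suppose that $b$ and $b'$ share an endpoint. The non-zero matrix $[\tau_b,\tau_{b'}]$ kills the images of both $\tau_a-\lambda_b$ and $\tau_a-\lambda_{b'}$. If $\lambda_b\neq\lambda_{b'}$, these images would span $V$. So all the $\lambda_b$ have a common value $\lambda$.

Choose $0\ne w\in\operatorname{Im}(\tau_a-\lambda)$. It is an eigenvector of every chord twist, and hence of every twist about a curve disjoint from $a$.

**Step 4: pseudo-reflections.** Take any discs as in Step 1, where $D_1$ is a neighbourhood of an arc $a$, and take $w$ as in Step 3. Let $U_k$ be the smallest subspace containing $w$ that is invariant under the twists about curves in $D_k$. By (U), every twist about a curve outside the interior of $D_k$ is scalar on $U_k$.

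Suppose $U_k=U_{k+1}$ for some $k<d$. Then $U_k$ is invariant under the twists of the star used in Step 1. So $U_k=V$ and $x_k$ is scalar, which is false.

Hence $\dim U_d\ge d=r-1$, and $x_d$ is scalar on a hyperplane. The twist of any arc can be made to occur as $x_d$. So the twist of every arc is proportional to a pseudo-reflection.

**Step 5: identification.** Take the $C_j$ to be pseudo-reflections. Write $\lambda_j=\det C_j$ and $C_1\cdots C_n=\mu$.

The $r$ matrices $C_1,\dots,C_{n-1}$ act irreducibly. So the $r$ lines $\operatorname{Im}(C_j-1)$ span $V$, and are independent. If $C_1\cdots C_{n-1}v=v$, then
$$\sum_{j<n}(C_j-1)C_{j+1}\cdots C_{n-1}v=0 .$$
Every term vanishes, so $v$ is fixed by $C_1,\dots,C_{n-1}$, and $v=0$. Thus $\mu$ is not an eigenvalue of $C_n$. By cyclic symmetry, $\mu\ne1$ and $\mu\ne\lambda_j$ for all $j$.

The numbers $z_0=\mu^{-1}$ and $z_j=\mu/\lambda_j$ differ from $1$ and have product $1$. The Gassner tuple with these parameters has the same product and the same conjugacy classes as $(C_j)$.

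Katz's criterion [Kz, Theorem 1.1.2] says that an irreducible $n$-tuple in $\mathrm{GL}_r$ with given scalar product is determined up to conjugacy by its conjugacy classes, provided the dimensions of their centralisers sum to $(n-2)r^2+2$. Here that sum is
$$(r+1)\big((r-1)^2+1\big)=(r-1)r^2+2,$$
as required. So $R|_\pi$ is the restriction of a Gassner representation.

Since $r\ge3$, no pseudo-reflection is conjugate to a different multiple of itself. Hence $R(\pi)$ has trivial centraliser in $\mathrm{PGL}(V)$, and $R|_\pi$ determines $R$. ∎

## 5. Positive genus

We use two standard facts.

First, the non-separating simple loops generate $\pi$ and are conjugate in $\Gamma$. Under (H), each of them therefore has non-trivial image.

Second, $\Gamma$ is generated by twists about the following non-separating curves ([FM, §4.4], [LP]).

* There are parallel curves $a_1,\dots,a_{n+1}$, with $p_i$ between $a_i$ and $a_{i+1}$, and a curve $b_1$ meeting each of them once.
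* If $g\ge2$, there are also curves $b_2,\dots,b_{2g-1}$, where $b_i$ meets $b_{i+1}$ once, and one more curve meeting $b_3$ once.

All other pairs of these curves are disjoint. So the intersection graph $X$ is a tree. It has $n+2$ vertices if $g=1$, and $2g+n+1$ vertices if $g\ge2$.

**Lemma 4.** *Assume (H). Let $P\subset S$ be either a once-punctured annulus with non-separating core, or a three-holed sphere with connected complement. Then the lifts of $R(\pi_1P)$ do not all commute.*

*Proof.* Suppose they commute. Then the same holds for every subsurface in the $\mathrm{PMod}(S)$-orbit of $P$.

In the first case, join $p_0$ to the puncture by an arc, and let $c$ be the corresponding loop. The non-separating simple loops $\alpha$ that meet this arc only at $p_0$ generate $\pi$. For each of them, $\langle\alpha,c\rangle$ is the fundamental group of a subsurface equivalent to $P$. So $\tilde c$ is scalar, contrary to (H).

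In the second case $g\ge2$. Let a simple loop $u$ cut $S$ into a one-holed torus $S_1$ and its complement $S_2$. For non-separating simple loops $\alpha_i\subset S_i$, a neighbourhood of $\alpha_1\cup\alpha_2$ is equivalent to $P$. So the lifts of $R(\pi_1S_1)$ commute with those of $R(\pi_1S_2)$.

It follows that $\tilde u$ is scalar. Then $R(\pi_1S_1)$ is abelian, and $R(\alpha_1)$ is central in $R(\pi)$. The $\Gamma$-conjugates of $\alpha_1$ generate $\pi$, so $R(\pi)$ is abelian, contrary to (H). ∎

We define *standard* pants decompositions of $\Sigma$ as follows.

* If $g=1$, take $n+1$ parallel curves, with one marked point in each complementary annulus.
* If $g\ge2$, take a pants decomposition of the closed surface whose dual graph is a cycle through all the vertices together with a perfect matching. Replace one curve by $n+2$ parallel copies, with one marked point between consecutive copies.

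The marked points may come in any order. There are $d$ curves, all non-separating. Every piece not containing $p_0$ is of a type covered by Lemma 4.

Given an ordering $\gamma_1,\dots,\gamma_d$ of the curves, let $S_k$ be the component of $S\setminus(\gamma_k\cup\dots\cup\gamma_d)$ containing $p_0$, and put $S_{d+1}=S$. Call the ordering *admissible* if each $\gamma_k$ borders $S_k$.

**Lemma 5.** *Assume (H) and (U₀). For an admissible ordering, put $x_k=\tau_{\gamma_k}$. Then there are simple loops $\alpha_k\subset S_{k+1}$ such that $y_k=\tilde\alpha_k$ satisfy (2).*

*Proof.* The vanishing conditions follow from (U₀). It remains to choose $\alpha_k$ with $[x_k,y_k]\ne0$.

If both sides of $\gamma_k$ lie in $S_k$, take $\alpha_k$ crossing $\gamma_k$ once. Then $T_{\gamma_k}$ multiplies $\alpha_k$ by a non-separating simple loop, whose image is non-trivial.

Otherwise, $S_{k+1}$ is obtained from $S_k$ by attaching a piece $P$ along $\gamma_k$. Join $P$ to $p_0$ by an arc in $S_k$. Write $\pi_1P=\langle\hat\gamma,\alpha_k\rangle$, where both loops are simple and $\hat\gamma$ runs around $\gamma_k$. The other push-off $\gamma'$ of $\hat\gamma$ is disjoint from $\alpha_k$, and $x_k$ is proportional to the product of $\tau_{\gamma'}$ and a lift of $R(\hat\gamma)^{\pm1}$. So $[x_k,y_k]\ne0$ by (U₀) and Lemma 4. ∎

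Call two disjoint, non-isotopic, non-separating curves in $\Sigma$ a *good pair* if their union is non-separating, or if they bound an annulus containing marked points. Every good pair occurs in a standard decomposition. Any two disjoint curves of $X$ form a good pair.

*Proof of Proposition 2 for $g\ge1$.* By (U), Lemma 5 gives a chain, so $r\ge d+1$. Assume $r=d+1$.

**Step 1: normalisation.** The non-separating twists are conjugate in $\Gamma$. By Lemma 1(a), their lifts have quadratic minimal polynomials.

They cannot have two distinct eigenvalues of equal multiplicity. Otherwise Lemma 1(c) would force $x_{d-1}$ and $x_d$ to have the same eigenspaces, and $1,x_{d-1},x_d$ would be dependent.

For non-separating $a$, normalise $\tau_a$ so that its eigenvalue of largest multiplicity is $1$. These lifts are equivariant under $\Gamma$, and they satisfy $(\tau_a-1)(\tau_a-q)=0$ for a fixed $q\ne0$. Put
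$$N_a=\tau_a-1,\qquad W_a=\operatorname{Im}N_a .$$
Then $\tau_a=q$ on $W_a$. If $q\ne1$, then $\dim W_a<r/2$.

For a good pair $(a,c)$ we have $\tau_a\ne\tau_c$, by the independence in Lemma 1. We deduce that
$$(\tau_a-\lambda)(\tau_c-\chi)=0\ \Longrightarrow\ N_aN_c=0. \tag{6}$$
Indeed, $\lambda,\chi\in\{1,q\}$, so we may assume $q\ne1$. The case $\lambda=\chi=q$ is impossible, since both factors would have rank greater than $r/2$. In the two mixed cases, the eigenspaces coincide by dimension, which gives $\tau_a=\tau_c$.

**Step 2: $N_aN_c=0$ for every good pair.** By (6), it suffices to show that $\tau_c$ is scalar on $W_a$.

*The case $g\ge2$.* Choose an admissible ordering that begins with a spanning tree of the dual graph. Its last two curves have non-separating union. By Lemma 1(c), (6) and equivariance, $N_aN_c=0$ whenever $a\cup c$ is non-separating. Every twist about a curve disjoint from $a$ lies in the group generated by $T_a$ and such twists $T_c$. The claim follows.

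*The case $g=1$.* If $a$ and $c$ bound an annulus whose only marked point is some $p_i\ne p_0$, they can be made the last two curves of an admissible ordering. So $N_aN_c=0$.

Next, let $e$ be a curve disjoint from $a$ that bounds a disc containing exactly two marked points, both different from $p_0$. We show that $\tau_e$ is scalar on $W_a$. We may assume that $\tau_e$ is not scalar on $V$.

After relabelling, choose the curves of $X$ so that $a=a_i$, and so that $e$ lies between $a_i$ and $a_{i+2}$ and meets no curve of $X$ other than $a_{i+1}$. By (U) and irreducibility, $[\tau_{a_{i+1}},\tau_e]\ne0$.

Build a chain as follows. Begin with the curves $a_j$ for $j\notin\{i,i+1,i+2\}$, ordered outwards from $p_0$, with the loops of Lemma 5. Finish with the three pairs
$$(x,y)=(\tau_{a_{i+1}},\tau_e),\qquad(\tau_{a_i},\tilde\alpha),\qquad(\tau_{a_{i+2}},\tilde\alpha').$$
Here $\alpha$ is a loop around $p_i$ that reaches $p_i$ across $a_i$ and avoids $a_{i+2}$, and $\alpha'$ crosses $a_{i+2}$ once. These last two pairs do not commute, by the proof of Lemma 5. Lemma 1(c) and (6) give $N_{a_i}N_{a_{i+2}}=0$.

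The lantern relation reads $T_eT_cT_{c'}=T_{a_i}T_{a_{i+2}}$, where each of $c,c'$ bounds with $a_i$ an annulus containing one of the two points. So $\tau_e$ is scalar on $W_a$.

Finally, any good pair $(a,c)$ bounds an annulus not containing $p_0$. Regard this annulus as a punctured disc with a hole bounded by $a$. Its pure mapping class group is generated by $T_a$ and by twists of the two kinds just treated. So $\tau_c$ is scalar on $W_a$.

**Step 3: the Burau matrices.** Every generator acts as a scalar on $W_{a_1}\cap W_{b_1}$, so this space is zero. By equivariance, $W_a\cap W_b=0$ whenever $a$ and $b$ meet once.

For such a pair, $T_aT_b$ sends $a$ to $b$. So for $w\in W_a$, the vector
$$\tau_a\tau_bw=qw+N_aN_bw+N_bw$$
lies in $W_b$. Hence $qw+N_aN_bw\in W_a\cap W_b$, that is,
$$N_aN_bw=-qw\qquad(w\in W_a). \tag{7}$$

Root the tree $X$ at $b_1$, and choose $0\ne w_{b_1}\in W_{b_1}$. If $c$ is a child of $b$, put $w_c=N_cw_b$. By (7), $N_bw_c=-qw_b$. Together with Step 2, this shows that the span of the $w_c$ is invariant, so it is $V$.

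Therefore $3g-1+n\le|X|$. This forces $g\le2$, and then the $w_c$ form a basis. Write $q=-s^2$ and put $e_c=s^{-\mathrm{depth}(c)}w_c$. In this basis the generators act by (1).

**Step 4: excluding extra punctures.** Suppose that $g=1$ and $n\ge3$, or that $g=2$ and $n\ge1$. Then $q\ne1$, since otherwise every generator would fix $w_{a_1}-w_{a_2}$.

Choose three parallel non-separating curves $\delta_1,\delta_2,\delta_3$, with one marked point between consecutive ones. Let $A$ be the annulus from $\delta_1$ to $\delta_3$ that contains $\delta_2$. Choose a curve $c$ outside $A$ as follows.

* If $g=1$, take $c$ parallel to the $\delta_i$, with marked points outside $A$ on both of its sides.
* If $g=2$, take $c$ so that $c\cup\delta_1$ is non-separating.

Let $b$ meet each of $\delta_1,\delta_2,\delta_3,c$ once. By the braid relations, $h=T_bT_{\delta_1}T_{\delta_3}T_b$ exchanges $\delta_1$ and $\delta_3$. It fixes each marked point, so it preserves $A$. Hence $(h(\delta_2),c)$ is a good pair.

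Take $0\ne w\in W_b$ and put $w_i=N_{\delta_i}w$. Step 2 and (7) give
$$\tau_b\tau_{\delta_1}\tau_{\delta_3}\tau_b\,w_2=w_2-qw_1-qw_3+(q^2-q)w .$$
This vector lies in $W_{h(\delta_2)}$, so $N_c$ kills it. Since $N_c$ also kills each $w_i$, we get $(q^2-q)N_cw=0$. But $N_cw\ne0$ by (7), a contradiction.

So $(g,n)$ is $(1,1)$, $(1,2)$ or $(2,0)$, and $X$ is $A_3$, $D_4$ or $A_5$ respectively. Irreducibility gives $\det G\ne0$.

**Step 5: the parameter in genus two.** Since $\iota^2=1$ in $\Gamma$, the matrix of $\iota$ has scalar square. Its eigenvalues are $t^5$ and $1$. So it is an involution, and $t^5=\pm1$.

If $t^5=1$, then $R(\iota)=1$. Now $\iota$ is a hyperelliptic involution fixing $p_0$. It reverses some non-separating simple loop $\alpha$ and exchanges the push-offs $\alpha^\pm$. So $R(\iota)=1$ would give $R(\alpha)=1$, which is false. Hence $t^5=-1$. ∎

## 6. Proofs of Theorems A and C

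**Lemma 6.** *Let $m\ge2$.*

*(a) Commuting elements of $\mathrm{PU}(m,1)$ have commuting lifts.*

*(b) A non-trivial normal subgroup $K$ of an irreducible subgroup of $\mathrm{PU}(m,1)$ is irreducible.*

*Proof.* (a) Let $A\in\mathrm U(m,1)$. Its generalised eigenspaces for $\lambda$ and $\mu$ are orthogonal unless $\lambda\bar\mu=1$. Isotropic subspaces have dimension at most one, so $A$ has at most one eigenvalue of modulus greater than $1$. If it has none, exactly one generalised eigenspace contains a negative vector.

In either case $A$ has a distinguished eigenvalue. It is invariant under conjugation in $\mathrm U(m,1)$, and is multiplied by $\zeta$ when $A$ is replaced by $\zeta A$. So $BAB^{-1}=\zeta A$ forces $\zeta=1$.

(b) Lift to $\mathrm U(m,1)$, and suppose that $K$ is reducible. By Clifford's theorem, $\mathbb C^{m+1}$ is a sum of translates of one irreducible $K$-submodule.

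Suppose first that this submodule has dimension at least two. Then every invariant subspace is non-degenerate, since its radical is invariant and has dimension at most one. So $\mathbb C^{m+1}$ is an orthogonal sum of at least two irreducible submodules, one of which is positive definite. Each summand is isomorphic to a translate of that one. By Schur's lemma, the form is definite on each summand. This is incompatible with signature $(m,1)$.

So $K$ is diagonalisable, and its weight spaces are permuted transitively. If the weights are unitary, these spaces are orthogonal and isometric. There is then only one of them, and $K$ is scalar, a contradiction. Otherwise they are $m+1\ge3$ isotropic lines. Distinct isotropic lines are never orthogonal, so three distinct weights satisfy $\chi_1\bar\chi_2=\chi_1\bar\chi_3=1$, which is impossible. ∎

*Proof of Theorem A.* For $S_{0,3}$ we have $d=1<m$, and there is nothing to prove.

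Otherwise, Lemma 6(a) and Schur's lemma show that $\rho(\pi)$ has trivial centraliser. As in [BLM], define $R(f)$ for $f\in\Gamma$ to be the unique element that conjugates $\rho$ to $\rho\circ f$. This extends $\rho$ to a homomorphism $R:\Gamma\to\mathrm{PU}(m,1)$. Lemma 6 gives (H) and (U). Proposition 2 gives the bound, and shows that $R$ is a Gassner or Burau representation in the case of equality.

A hyperplane in $\mathbb C^{m+1}$ contains a non-isotropic vector, so the lifts that are pseudo-reflections lie in $\mathrm U(m,1)$. Hence $|z_j|=1$, respectively $|s|=1$. By Schur's lemma, the invariant Hermitian form is unique up to a real factor. Since $m\ne1$, this also shows that conjugacy in $\mathrm{PGL}_{m+1}(\mathbb C)$ implies conjugacy in $\mathrm{PU}(m,1)$.

It remains to require signature $(m,1)$ or $(1,m)$. In genus zero this gives the first row of the table. The adjacency eigenvalues of the three trees are
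$$A_3:\ 0,\pm\sqrt2;\qquad D_4:\ 0,0,\pm\sqrt3;\qquad A_5:\ 0,\pm1,\pm\sqrt3 .$$
This gives the second and third rows. In type $A_5$ it gives $1<|s+s^{-1}|<\sqrt3$. Together with $t^5=-1$, this means $t=e^{\pm3\pi i/5}$.

Conversely, each row gives a representation of $\Gamma$ into $\mathrm{PU}(m,1)$, and hence a fixed point. In genus zero this fixed point is corked and irreducible, by the facts recalled in Section 1.

In the Burau cases, the restriction to $\pi$ is non-trivial. For $g=1$, the group $\pi$ contains $T_{a_1}T_{a_{n+1}}^{-1}$. For $g=2$, the element $\iota$ is central in $\Gamma/\pi$, whereas its image is non-trivial and therefore not central. So the restriction is irreducible by Lemma 6(b), and non-abelian by Lemma 6(a).

For $g=1$, it follows that some peripheral loop has non-trivial image. When $n=2$, an elliptic involution fixing $p_0$ exchanges the two punctures and permutes the curves of $X$. This permutation is realised by a permutation of the basis $(e_i)$. So both peripheral loops have non-trivial image. ∎

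*Proof of Theorem C.* Condition (U) holds, because twists about disjoint curves commute in $P_n$. By hypothesis, every $F_p$ acts irreducibly. The normal closure of $c_j$ in $\pi$ is normal in $\Gamma$. So (H) holds provided that no $C_j$ is scalar.

Suppose that $C_j$ is scalar. Put $p_0$ and $p_j$ at the poles of the sphere, and the other marked points on the equator. The twists of the northern meridian arcs generate $F_{p_0}$, and those of the southern arcs generate $F_{p_j}$.

A northern twist commutes with a southern one. This follows from (U) if the arcs are disjoint, and otherwise from the lantern relation, whose third twist is scalar. So the lifts of $F_{p_0}$ and $F_{p_j}$ commute, which contradicts their irreducibility. Proposition 2 now applies. ∎

## 7. Proof of Theorem B

Assume $r\le d+1$. By Schur's lemma, each $f\in\Gamma$ determines a matrix, unique up to a scalar, that conjugates $\rho$ to $\rho\circ f$. This defines $R:\Gamma\to\mathrm{PGL}(V)$, extending the projectivisation of $\rho$. Condition (U₀) holds by construction. By Proposition 2, it suffices to prove (H) and (U).

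### 7.1. Condition (H)

**Positive genus.** Suppose that $R(\pi)$ is abelian. Commutators then define a $\mathrm{PMod}(S)$-invariant alternating pairing $\omega$ on $H_1(S;\mathbb Z)$, with values in $\mathbb C^*$.

Let $\alpha,\beta$ be standard generators of a handle, and let $c$ be a class supported outside that handle. Invariance gives $\omega(c,\alpha)=\omega(c,\beta)=\omega(c,\alpha\beta)$, so this value is $1$. In particular, a peripheral monodromy commutes with the images of all non-separating simple loops, and is scalar. Thus $n=0$.

It also follows that $\omega=\xi^{\langle\cdot,\cdot\rangle}$, where $\langle\cdot,\cdot\rangle$ is the intersection form and $\xi^g=1$. If $\xi$ has order $k$, then $V$ is an irreducible Heisenberg representation, so $r=k^g$. The conditions $k\mid g$ and $2\le k^g\le3g-1$ force $k=g=2$.

Now $\rho(\alpha)^2$ is a scalar $\sigma$, the same for every non-separating simple loop $\alpha$. A simple product of two loops in one handle gives $\sigma=-\sigma^2$. A simple product of loops in different handles gives $\sigma=\sigma^2$. This is a contradiction.

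**Genus zero.** Condition (N) implies that $R(\pi)$ is non-abelian. So we only need to prove (N) when $r$ is prime.

Suppose that the normal closure of $c_j$ is reducible. By Clifford's theorem, it acts by $r$ distinct characters. The group $\Gamma$ permutes the corresponding lines, and $\pi$ permutes them transitively. Note that whether $C_k$ and $C_l$ commute depends only on the two punctures, and not on the star.

For $k\ne j$, choose a star in which $c_j$ and $c_k$ are consecutive. The twist $\tau$ about $c_jc_k$ commutes with
$$H=\langle C_jC_k,\ C_l\ (l\ne j,k)\rangle,$$
which permutes the lines transitively. If $\tau$ fixes every line, it is scalar, and so $C_j$ commutes with $C_k$. Otherwise $\tau$ induces an $r$-cycle. It then has distinct eigenvalues, and $H$ is abelian.

Let $E$ be the set of $k$ with $[C_j,C_k]\ne0$. Since $C_j$ is not central, the product relation gives $|E|\ge2$. By the previous paragraph, $C_l$ and $C_{l'}$ commute whenever $\{l,l'\}$ avoids $j$ and some element of $E$.

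If $|E|\ge3$, then $\rho(\pi)$ is abelian. If $|E|=2$, choose $l\notin E\cup\{j\}$, which is possible because $n\ge4$. Then $C_l$ is central, and so scalar. Both conclusions are false.

### 7.2. Matrices commuting up to scalars

**Lemma 7.** *(a) Let $x_1,\dots,x_d\in\mathrm{GL}(V)$ commute up to scalars, and let $y_1,\dots,y_d$ satisfy (2). Suppose that the group $A$ generated by the $x_k$ and the scalars has a non-scalar central element. If $r\le d+1$ and $(d,r)\ne(3,4)$, then the $x_k$ commute.*

*(b) Let $x,x'\in\mathrm{GL}_4(\mathbb C)$ commute up to a scalar other than $1$. Suppose that both commute with a non-commutative set $Y$ of matrices. Then there is a decomposition $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$ in which $Y\subset1\otimes M_2$ and the commutant of $Y$ is $M_2\otimes1$. Moreover, $x^2$ and $x'^2$ are scalar.*

*Proof.* (a) Let $Z$ be the centre of $A$. Commutators in $A$ are $r$-th roots of unity. So $A/Z$ is a finite abelian group with a non-degenerate alternating pairing, and has order $e^2$ for some $e$. Suppose $e\ge2$.

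The span of $Z$ is a finite-dimensional commutative algebra, so its units have roots of every order. Lift a symplectic basis of $A/Z$ to $A$, and multiply each lift by such a unit so that it has the same order as its class. These elements generate a copy of $M_e$. Hence $V=\mathbb C^e\otimes V'$, with $Z$ acting on $V'$. Since $Z$ is not scalar, $f=\dim V'\ge2$.

Discard each index $k$ for which $x_k\notin Z\langle x_{k+1},\dots,x_d\rangle$. At most $2\log_2e$ indices are discarded. For each remaining $k$, write $x_k=z_kx'$ with $z_k\in Z$ and $x'\in\langle x_{k+1},\dots,x_d\rangle$. Then the $z_k$ and $y_k$ satisfy (2).

Replace $y_k$ by one of its blocks in $\mathrm{End}(V')$ that does not commute with $z_k$. This gives a chain in $\mathrm{End}(V')$. By Lemma 1,
$$ef\le d+1\le f+2\log_2e .$$
This forces $e=f=2$ and $d=3$, which was excluded.

(b) The same construction, applied to $x$ and $x'$, gives $Y\subset1\otimes\mathrm{End}(V')$. So $e=\dim V'=2$. A non-commutative subset of $M_2$ has scalar commutant. Hence $x$ and $x'$ are anticommuting invertible elements of $M_2\otimes1$, and their squares are scalar. ∎

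For commuting elements of $\Gamma$, let $\zeta$ denote the scalar group commutator of their lifts. It is multiplicative in each variable and invariant under conjugation. It equals $1$ if one of the two elements lies in $\pi$.

### 7.3. Condition (U) in positive genus

Apply Lemma 7(a) to the matrices of Lemma 5. The core loop of the annulus containing $p_0$ provides the non-scalar central element. So the twists of any standard decomposition commute, unless $(g,n,r)=(1,2,4)$.

In that case, suppose they do not commute. Since $T_{a_1}T_{a_3}^{-1}\in\pi$, the matrices $\tau_{a_2}$ and $\tau_{a_3}$ do not commute. Both commute with $\rho(\pi_1P)$, where $P$ is the component of $S\setminus(a_2\cup a_3)$ containing $p_0$. By Lemmas 4 and 7(b), all non-separating twists have scalar squares.

So $R(\Gamma)$ is a quotient of the Weyl group of type $D_4$. The group $R(\pi)$ is the normal closure of the product of the reflections at two leaves. That product lies in an abelian normal subgroup, namely the even sign changes in suitable coordinates. This contradicts (H).

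Thus $\zeta(T_a,T_c)=1$ for every good pair. Every twist about a curve disjoint from $a$ lies in the group generated by $T_a$ and the $T_c$ with $(a,c)$ good. For $g=1$, this uses the lantern relation to express twists around pairs of marked points. So (U) holds.

### 7.4. Condition (U) in genus zero

For disjoint arcs with endpoints $p_i,p_j$ and $p_k,p_l$, the value of $\zeta$ depends only on the endpoints. Denote it by $\zeta(ij,kl)$. Two disjoint curves bound disjoint discs, so it suffices to show that all these values are $1$. By (U₀), we may assume that all four indices are non-zero.

Let $J\subset\{1,\dots,n\}$ with $2\le|J|\le n-1$. Take a star in which $J$ comes first, and let $C_J$ be the corresponding product. Call $j\in J$ *active* if $[C_j,C_J]\ne0$. By change of coordinates, this does not depend on the star.

By (3) and Lemma 3(a), some element of $J$ is active. Since $C_J$ commutes with itself, at least two are.

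**The case $(n,r)\ne(5,4)$.** Name any two punctures $p_{n-1}$ and $p_n$. Put $J=\{1,\dots,n-2\}$ and choose an active element $j\in J$.

Working downwards, we can order $J$ so that $j$ comes last and, for each $k\le d$, the index $k+1$ is active in $\{1,\dots,k+1\}$. For $k=d$ this condition holds by Lemma 3(b).

By (3), the matrices $x_k=\tau_{\gamma_k}$ and $y_k=C_{k+1}$ satisfy (2). Also $x_1\propto C_1^{\pm1}$ is non-scalar and commutes with every $x_k$. By Lemma 7(a) they form a chain, so $r=d+1$. Lemma 1(b) gives
$$(x_d-\chi)K=0,\qquad\text{where } K=[x_{d-1},y_{d-1}]\ne0 .$$

The twist of a standard arc joining two points $i,i'\in J\setminus\{j\}$ commutes with $y_{d-1}$, and commutes with $x_{d-1}$ up to a scalar. Conjugating by it gives $(\zeta x_d-\chi)K=0$, where $\zeta=\zeta(ii',(n-1)n)$. Hence $\zeta=1$.

Repeat this with a second active element $j'$. We find that $\zeta(ii',(n-1)n)=1$ for every pair in $J$ except possibly $\{j,j'\}$. The product of these values over all pairs in $J$ is $\zeta(T_{\gamma'_d},T_{\gamma_d})$, which is $1$ by (3). So the remaining value is also $1$.

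**The case $(n,r)=(5,4)$.** Suppose that $\zeta(12,45)\ne1$. Index the twists about standard curves by the marked points they enclose, and put
$$x=\tau_{012}=\tau_{345},\qquad x'=\tau_{12}.$$
Then $x\propto x'(C_1C_2)^{\pm1}$, and these three matrices commute.

Apply Lemma 7(b) to $x$ and $\tau_{45}$, with $Y=\{C_1,C_2\}$. Then $x,\tau_{34},\tau_{35},\tau_{45}$ lie in $M_2\otimes1$. Each of the last three commutes or anticommutes with $x$, and their product is proportional to $x$. So one of $\tau_{34},\tau_{35}$ commutes with $x$. After exchanging the names of $p_4$ and $p_5$ if necessary, it is $\tau_{34}$.

Since $\tau_{34}$ is a non-scalar element of $M_2\otimes1$, the matrix $x$ is a polynomial in it. So $x$ commutes with $C_5$. The matrix $x'$ also commutes with $C_5$.

Now apply Lemma 7(b) to $x'$ and $\tau_{045}$, with $Y=\{C_4,C_5\}$. It shows that $x'^2$ is scalar, and that every eigenvalue of $C_5$ has even multiplicity. Hence, in the first decomposition and in suitable bases,
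$$x\propto D\otimes1,\qquad C_1C_2\propto1\otimes D,\qquad x'\propto D\otimes D,\qquad D=\mathrm{diag}(1,-1).$$

So $C_5$ is diagonal, with two eigenvalues of multiplicity two. It is therefore a polynomial in $x$, in $x'$, or in $C_1C_2$.

* In the first case it commutes with $C_1$.
* In the second case it commutes with $C_4$.
* In the third case it commutes with $\tau_{45}$, and hence again with $C_4$.

Each case contradicts Lemma 3(b). This proves (U), and completes the proof of Theorem B. ∎
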